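\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\def\F{{\mathbb{F}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\A{{\mathcal A}}
\def\poly{\textsf{poly}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Tensor rank and dimension expanders, by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvir showed that if a family of $n\times n$ matrices spreads every $s$-dimensional subspace over at least $t$ dimensions, then the tensor with these slices has rank at least $n+t-s$, and that over $\R$ and $\C$ so does its border rank. We give a simpler proof. Two row reductions make all slices of a rank $r$ tensor vanish in the positions $(j,k)$ with $j+k>r+1$, and both bounds can be read off from these zeros. We also shorten the step from dimension expanders to explicit tensors of rank $(2-\eps)n$.
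\end{abstract}

\section{Overview}

Let $\F$ be a field. A family $\A=\{A_1,\ldots,A_D\}$ of $n\times n$ matrices over $\F$ forms the slices of a $(D,n,n)$-tensor $T^\A$, with entries $T^\A(i,j,k)=(A_i)_{jk}$. The {\em rank} of a tensor is the least number of tensors of the form $f(i)g(j)h(k)$ that add up to it. Over $\R$ or $\C$, its {\em border rank} is the least $r$ for which it is a limit of tensors of rank at most $r$. We call a family of tensors {\em explicit} if its entries can be listed in deterministic time $\poly(n)$.

Known lower bounds for explicit tensors are only linear in $n$. For $(n,n,n)$-tensors, Alexeev, Forbes and Tsimerman \cite{AFT11} obtained rank $3n-O(\log n)$. For border rank, Landsberg and Micha{\l}ek \cite{LM25} obtained $2.02n$, and Lovitz \cite{Lov26} recently raised this to $3n-o(n)$. With a constant number of slices, border rank $(2-\eps)n$ can be reached over $\C$ using Koszul flattenings \cite{LO15}. Dvir \cite{Dvi25} found a different route to this bound, based on the following expansion property.

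\begin{define}[dimension-spreading \cite{Dvi25}]
Let $1\le s\le n$ and $t\ge 1$ be integers.\footnote{These conventions are implicit in \cite{Dvi25}, and Theorem~\ref{thm-main} is false without them. The zero matrix gives counterexamples with $t=0$ and with $s>n$, and the identity gives one with $s=1/2$, $t=1$.} The family $\A$ is {\em $(s,t)$-dimension-spreading} if $A_1(U)+\cdots+A_D(U)$ has dimension at least $t$ whenever $U\subset\F^n$ is a subspace of dimension at least $s$.
\end{define}

The purpose of this note is to give a simpler proof of the main theorem of that paper.

\begin{thm}[Dvir \cite{Dvi25}]\label{thm-main}
Over any field $\F$, if $\A$ is $(s,t)$-dimension-spreading then the rank of $T^\A$ is at least $n+t-s$. When $\F$ is $\R$ or $\C$, the border rank of $T^\A$ is also at least $n+t-s$.
\end{thm}

The proof is in Section~\ref{sec-mainproof}. We row reduce the two factor matrices of a rank decomposition, after which all the slices have the same triangle of zeros in one corner. For $n=4$ and rank $5$ they look like this:
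$$\begin{pmatrix} *&*&*&*\\ *&*&*&*\\ *&*&*&0\\ *&*&0&0\end{pmatrix}.$$
The last $s$ columns then give a subspace that does not spread far. Over $\R$ and $\C$ the row reductions can be taken unitary, so the zeros survive in a limit.

Two earlier arguments should be compared with this one. Dvir's proof splits a spanning set of rank-one matrices into two groups, according to $s$, and estimates the common kernel of one group and the joint image of the other. For border rank it then takes a limit of subspaces in the Grassmannian and applies lower semi-continuity of matrix rank. Over $\C$, the theorem also follows from an observation of Landsberg and Micha{\l}ek \cite[Section 1]{LM18}: a tensor of small border rank vanishes on a product of three large subspaces (here of dimensions $D$, $n-t+1$ and $s$). That observation comes from the border substitution method \cite{BL16,LM17}, which also takes limits of subspaces.

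These arguments are already short, and ours shares with them the basic cancellation in which each rank-one term is killed from the left or from the right. The gain is that one pattern of zeros, independent of $s$ and $t$, does all the work. The estimates on kernels and images become the addition of two inequalities between indices. The Grassmannian and semi-continuity are not needed, since the only things passed to the limit are matrix equations. The spreading hypothesis is used once, on one subspace, for rank and border rank alike.

Triangularizing slices through QR factorizations of the factor matrices is not our idea. For rank $r\le n$ it is the {\em simultaneous generalized Schur decomposition} of numerical multilinear algebra; see De Lathauwer, De Moor and Vandewalle \cite{DDV04}. Stegeman \cite{Ste10} relates that decomposition to limits of low rank real tensors with two slices. What we add is that the factorization still produces zeros for $n<r\le 2n-2$, and that these zeros prove Theorem~\ref{thm-main}.

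In Section~\ref{sec-dimexp} we give a shorter derivation of Dvir's application. As in \cite{Dvi25}, it relies on the monotone expanders of Bourgain and Yehudayoff \cite{BY13}.

\begin{cor}[Dvir \cite{Dvi25}]\label{cor-zeroone}
For $0<\eps<1$ and all large $n$ there is an explicit $(\poly(1/\eps),n,n)$-tensor with entries in $\{0,1\}$ whose rank over every field, and whose border rank over $\R$ and $\C$, is at least $(2-\eps)n$.
\end{cor}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-mainproof}

Our only tool is row reduction. For any vectors $x_1,\ldots,x_r\in\F^n$ there is an invertible matrix $P$ with $(Px_\ell)_j=0$ for all $j>\ell$. Over $\R$ or $\C$ one can take $P$ unitary, by Gram--Schmidt.\footnote{No independence is required. Choose a basis $b_1,\ldots,b_n$ one vector at a time (orthonormal, over $\R$ or $\C$) so that $x_\ell$ lies in the span of $b_1,\ldots,b_\ell$ for each $\ell\le\min(r,n)$. Then let $P$ send $b_j$ to $e_j$.}

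\begin{claim}\label{cla-triangle}
If $T^\A$ has rank at most $r$, then there are invertible matrices $P,Q$, unitary if $\F$ is $\R$ or $\C$, such that
\begin{equation}\label{eq-triangle}
(PA_iQ^\tp)_{jk}=0\qquad\text{for all $i$, whenever } j+k>r+1.
\end{equation}
\end{claim}
\begin{proof}
Write a decomposition of $T^\A$ slice by slice as $A_i=\sum_{\ell=1}^r c_{i\ell}\,x_\ell\,y_{r+1-\ell}^\tp$, numbering the $y$'s backwards. Let $P$ row reduce $x_1,\ldots,x_r$ and let $Q$ row reduce $y_1,\ldots,y_r$. Then
$$(PA_iQ^\tp)_{jk}=\sum_{\ell=1}^r c_{i\ell}\,(Px_\ell)_j\,(Qy_{r+1-\ell})_k .$$
A nonzero term needs $j\le\ell$ and $k\le r+1-\ell$, hence $j+k\le r+1$.
\end{proof}

The claim holds equally for border rank at most $r$. Apply it to each tensor in a sequence of rank at most $r$ converging to $T^\A$. The resulting unitary matrices have bounded entries, so along a subsequence they converge to unitary matrices $P,Q$, and the equations (\ref{eq-triangle}) hold in the limit.

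Now let $r$ be the rank or the border rank of $T^\A$, and let $U$ be the $s$-dimensional space spanned by the last $s$ columns of $Q^\tp$. The space $P\big(\sum_iA_i(U)\big)$ is spanned by the columns of the matrices $PA_iQ^\tp$ with index $k\ge n-s+1$. By (\ref{eq-triangle}), these columns vanish in every row $j>r-n+s$. By hypothesis they span at least $t\ge1$ dimensions. Hence $t\le r-n+s$, which proves Theorem~\ref{thm-main}. \qed

\paragraph{Two remarks:} Neither is needed for the proof. First, the remaining limit step cannot be made to work without the completeness of the field. Let $B_a=\left(\begin{smallmatrix}0&a\\1&0\end{smallmatrix}\right)$. Over $\Q$ the family $\{I,B_2\}$ is $(1,2)$-dimension-spreading, as $B_2$ has no rational eigenvector, so its tensor has rank at least $3$. Yet it is the limit of the tensors of $\{I,B_{q^2}\}$ for rational $q\to\sqrt2$, and these have rank $2$ over $\Q$ because $B_{q^2}$ is diagonalizable.

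Second, Claim~\ref{cla-triangle} says more than the theorem does. Consider the $3\times3$ slices $I$, $X=e_2e_3^\tp$ and $Y=e_3e_2^\tp$. They have a common invariant subspace of every dimension, so Theorem~\ref{thm-main} gives at best the bound $3$. Suppose (\ref{eq-triangle}) held with $r=3$, and let $Q'$ be $Q^\tp$ with its columns reversed. Then $PQ'$, $PXQ'$ and $PYQ'$ would be upper triangular, and hence so would $PXP^{-1}$ and $PYP^{-1}$. This is impossible since $XY-YX$ is not nilpotent, so the claim gives the bound $4$.

\section{Constructing dimension-spreading maps}\label{sec-dimexp}

We now prove Corollary~\ref{cor-zeroone}. Following \cite{Dvi25}, the slices will be products of matrices from a dimension expander.

\begin{define}[dimension expander]
A family $\A$ of $n\times n$ matrices is a {\em $\tau$-dimension-expander} if $\dim\sum_{A\in\A}A(U)\ge(1+\tau)\dim U$ for all subspaces $U\subset\F^n$ with $\dim U\le n/2$.
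\end{define}

Write $\A^{(k)}$ for the set of products of $k$ members of $\A$. In \cite{Dvi25}, duality is used to get a growth rate for subspaces of dimension above $n/2$, and that growth is then followed through a sequence of dyadic intervals. We use duality only once, growing two subspaces past $n/2$ as in the usual bound on the diameter of an expander graph.

\begin{lem}\label{lem-middle}
Let $\A$ be a $\tau$-dimension-expander that contains $I$ and is closed under transposition. If $1\le s\le n$ and $(1+\tau)^ks>n/2$, then $\A^{(2k)}$ is $(s,n-s+1)$-dimension-spreading.
\end{lem}
\begin{proof}
For a subspace $U$ put $U_m=\sum_{M\in\A^{(m)}}M(U)$. These spaces increase with $m$, and their dimension is multiplied by at least $1+\tau$ at each step until it exceeds $n/2$. So $\dim U\ge s$ implies $\dim U_k>n/2$.

Suppose that $\dim U\ge s$ but $\dim U_{2k}\le n-s$. Let $W$ be the annihilator of $U_{2k}$ under the bilinear form $w^\tp u$, so that $\dim W\ge s$. For $M,N\in\A^{(k)}$, $w\in W$ and $u\in U$ we have $(Mw)^\tp(Nu)=w^\tp(M^\tp N)u=0$. Thus $W_k$ annihilates $U_k$. This is impossible, as both have dimension above $n/2$.
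\end{proof}

\paragraph{The dimension expander:} We use the following theorem of Bourgain and Yehudayoff \cite{BY13}. There are constants $d$ and $\tau>0$ such that, for all large $n$, one can explicitly construct $d$ strictly increasing partial functions $f:[n]\to[n]$ under which the images of any set $S\subset[n]$ with $|S|\le n/2$ together cover at least $(1+\tau)|S|$ points.

Let $A_f$ send $e_a$ to $e_{f(a)}$, or to $0$ if $f(a)$ is undefined. These $d$ matrices form a $\tau$-dimension-expander over every field, by an argument from \cite{DS11,DW10}. Namely, the last nonzero coordinates of the nonzero vectors in a subspace $U$ occupy exactly $\dim U$ positions. If $u$ has its last nonzero coordinate at $a$ and $f(a)$ is defined, then $A_fu$ has its last nonzero coordinate at $f(a)$.

Let $\A$ consist of the $A_f$, their transposes and $I$. For $n\ge2/\eps$ take
$$s=\lfloor\eps n/2\rfloor\ge\eps n/4,\qquad k=\left\lceil\frac{\log(4/\eps)}{\log(1+\tau)}\right\rceil ,$$
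so that $(1+\tau)^ks\ge n$. The family $\A^{(2k)}$ has at most $(2d+1)^{2k}=\poly(1/\eps)$ members. Each is a product of partial permutation matrices, and so has entries in $\{0,1\}$ that do not depend on the field. By Lemma~\ref{lem-middle} and Theorem~\ref{thm-main}, the tensor with these slices has rank, and over $\R$ or $\C$ border rank, at least $2n-2s+1\ge(2-\eps)n$. This proves Corollary~\ref{cor-zeroone}.

\end{document}
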